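\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vth}{\boldsymbol{\theta}}

\title[Frobenius traces and Schneider's theorem]{Frobenius traces of elliptic curves and a finite analogue of Schneider's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

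\begin{document}

\begin{abstract}
The Frobenius traces of an elliptic curve $E$ over $\Q$ define an element $\alpha(E)$ of the ring $\A$ of integers modulo infinitely large primes, which is known to be transcendental.
In this paper, we compare these elements for different curves.
For $E$ without complex multiplication, we prove that $\alpha(E')/\alpha(E)$ is transcendental for every $E'$ not geometrically isogenous to $E$, with at most one exceptional isogeny class.
Under the generalized Riemann hypothesis there is no exception.
For every pair of geometrically non-isogenous curves without complex multiplication, we also show unconditionally that $\alpha(E)$ and $\alpha(E')$ satisfy no polynomial relation of degree at most three.
Their algebraic independence remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\big(\prod_p\F_p\big)\big/\big(\bigoplus_p\F_p\big)$, the $\Q$-algebra that contains the finite multiple zeta values of Kaneko and Zagier \cite{KZ}.
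An element of $\A$ is called \emph{transcendental} if it is a root of no non-zero polynomial over $\Q$.
This is the naive transcendence of \cite{MS}, which is stronger than not being a finite algebraic number in the sense of Rosen \cite{Rosen}.
An elliptic curve $E$ over $\Q$ gives the element
\[ \alpha(E)=\big(a_p(E) \bmod p\big)_p\in\A,\qquad a_p(E)=p+1-\#E(\F_p),\]
which may be regarded as a finite counterpart of a period of $E$.
For curves without complex multiplication (CM), Luca and Zudilin \cite{LZ} proved that $\alpha(E)$ is not a finite algebraic number, and they recorded a referee's observation that it is transcendental.
Matsusaka and Seki \cite{MS} proved the transcendence for all $E$.
They also point out the difficulty of deciding the algebraic independence of elements of $\A$ that come from arithmetic.

In this paper, we study relations between $\alpha(E)$ and $\alpha(E')$ for two curves.
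Throughout, \emph{isogenous} means isogenous over $\overline{\Q}$.
Two isogenous curves without CM satisfy $\alpha(E)^2=\alpha(E')^2$, and for non-isogenous ones no relation is expected.
On the side of complex periods, Schneider \cite{Sch} proved that the quotient of non-zero periods of two non-isogenous elliptic curves over $\overline{\Q}$ is transcendental.
The finite analogue is the transcendence of
\begin{equation}\label{eq:quotient}
\frac{\alpha(E')}{\alpha(E)}=\left(\frac{a_p(E')}{a_p(E)}\bmod p\right)_p\in\A,
\end{equation}
where the component is taken to be $0$ when $p\mid a_p(E)$.

Our main result (Theorem \ref{thm:main}) is that, for a given $E$ without CM, the element \eqref{eq:quotient} is transcendental for every $E'$ not isogenous to $E$, except possibly for the curves in a single isogeny class without CM.
We exclude this class under the generalized Riemann hypothesis (Theorem \ref{thm:grh}).
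For all non-isogenous $E$ and $E'$ without CM, we prove unconditionally that $F(\alpha(E),\alpha(E'))\neq0$ for every non-zero $F\in\Q[x,y]$ whose irreducible factors have degree at most three (Theorem \ref{thm:cubic}).
We do not prove algebraic independence, and we cannot remove the exceptional class unconditionally.

The method of \cite{LZ,MS} compares the number of primes $p\le X$ with the number $O(X^{1/2})$ of possible traces.
It does not apply to a pair of traces, which has about $X$ possible values.
We keep their idea of counting prime divisors, but apply it to a short linear relation among three integers attached to $p$.
Only $O(X^{3/4})$ such relations are needed.
For relations of degree three we use a different argument, which compares a sieve bound with the bias in the distribution of characteristic polynomials in $\GL_2(\F_\ell)$.
This bias is the one in Gekeler's local densities \cite{Gek}.

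The paper is arranged as follows.
Section 2 collects the facts on Galois representations that we need.
In Section 3, we prove a transcendence criterion and deduce the main theorem.
Section 4 treats relations of degree at most three.
In Section 5, we remove the exception under the generalized Riemann hypothesis.

\section{Frobenius traces}

\subsection{Notations}

The letters $p$ and $\ell$ denote primes.
All elliptic curves are defined over $\Q$, and their primes of bad reduction are ignored.
For an integer vector $\va$, we write $|\va|$ for the maximum norm.
We put $e(x)=e^{2\pi ix}$.
Euler's function is denoted by $\varphi$, and the number of distinct prime factors of $n$ by $\omega(n)$.
Implied constants may depend on the curves and polynomials under consideration.

\subsection{Galois images}

Let $\rho_{E,M}$ be the Galois representation on the $M$-torsion points of $E$.
For $p\nmid M$, a Frobenius element at $p$ has trace $a_p(E)$ and determinant $p$ modulo $M$.
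Put
\[ G_M=\{(g_1,g_2)\in\GL_2(\Z/M\Z)^2\mid \det g_1=\det g_2\}.\]
We use the following consequence of Serre's open image theorems \cite[Th\'eor\`emes 2 and 6]{Se72} and Faltings' isogeny theorem \cite{Fal}.

\begin{proposition}\label{prop:serre}
If $E$ has no CM, then $\rho_{E,\ell}$ is surjective for all large $\ell$.
If $E_1,E_2$ are non-isogenous and have no CM, then the image of $\rho_{E_1,M}\times\rho_{E_2,M}$ is $G_M$ for every squarefree $M$ all of whose prime factors exceed a constant depending on $E_1,E_2$.
\end{proposition}

For odd $\ell$, $t\in\F_\ell$ and $d\in\F_\ell^\times$, the sizes of the conjugacy classes of $\GL_2(\F_\ell)$ give
\begin{equation}\label{eq:matrices}
\#\{g\in\GL_2(\F_\ell)\mid {\rm tr}\,g=t,\ \det g=d\}=\ell^2+\left(\frac{t^2-4d}{\ell}\right)\ell .
\end{equation}
We also note that $\#G_\ell=(\ell-1)\ell^2(\ell^2-1)^2$.

\subsection{Exact relations}

Relations that hold over $\Z$, and not only modulo $p$, are easy to control.

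\begin{lemma}\label{lem:exact}
i) Suppose that $E$ has no CM and is isogenous to neither $E_1$ nor $E_2$.
Let $G\in\Z[T,U_1,U_2,V]$ have positive degree in $T$, with a non-zero integer as leading coefficient.
Then the primes with $G(a_p(E),a_p(E_1),a_p(E_2),p)=0$ have density zero.\\
ii) Suppose that $E_1,E_2$ are non-isogenous and have no CM.
For any non-zero $G\in\Z[U_1,U_2,V]$, the primes with $G(a_p(E_1),a_p(E_2),p)=0$ have density zero.
\end{lemma}
\begin{proof}
i) Let $\ell$ be large and let $N_i$ be the kernel of $\rho_{E_i,\ell}$.
Then $\rho_{E,\ell}(N_i)$ contains $\SL_2(\F_\ell)$.
If $E_i$ has no CM, this follows from Proposition \ref{prop:serre}.
If $E_i$ has CM, the image of $\rho_{E_i,\ell}$ is solvable.
So $\rho_{E,\ell}(N_i)$ is a normal subgroup of $\GL_2(\F_\ell)$ with solvable quotient, and it contains the perfect group $\SL_2(\F_\ell)$.

Since $[N_1,N_2]\subset N_1\cap N_2$, the group $\rho_{E,\ell}(N_1\cap N_2)$ also contains $\SL_2(\F_\ell)$.
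The joint image of the three representations is therefore a union of cosets of $\SL_2(\F_\ell)\times1\times1$.
On each coset the last three arguments of $G$ are constant.
By \eqref{eq:matrices}, $G$ vanishes on a proportion at most $(\deg_TG)/(\ell-1)$ of the coset.
We apply the Chebotarev density theorem and let $\ell\to\infty$.

ii) For large $\ell$, the polynomial $G$ has $O(\ell^2)$ zeros in $\F_\ell^3$.
By \eqref{eq:matrices}, they account for a proportion $O(1/\ell)$ of $G_\ell$, and we conclude in the same way.
\end{proof}

\section{Quotients of Frobenius traces}

\subsection{Definition}

It is convenient to work with binary forms.

\begin{definition}
Two elements $\xi,\eta\in\A$ are \emph{homogeneously independent} if $F(\xi,\eta)\neq0$ for every non-zero homogeneous $F\in\Z[x,y]$.
\end{definition}

If \eqref{eq:quotient} is a root of $f\in\Z[T]$ of degree $d$, then the form $x^{d+1}f(y/x)$ vanishes at $(\alpha(E),\alpha(E'))$.
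Conversely, if a form $F$ vanishes there, then \eqref{eq:quotient} is a root of $TF(1,T)$.
Hence \eqref{eq:quotient} is transcendental if and only if $\alpha(E)$ and $\alpha(E')$ are homogeneously independent.

\subsection{A transcendence criterion}

\begin{proposition}\label{prop:criterion}
Let $F_1,F_2\in\Z[x_0,x_1,x_2]$ be homogeneous polynomials with finitely many common zeros in $\mathbb{P}^2(\overline{\Q})$.
Let $S$ be a set of primes.
Suppose that for each $p\in S$ we are given a non-zero $\vv_p\in\Z^3$ with
\[ |\vv_p|\le2\sqrt p\quad\mbox{and}\quad F_1(\vv_p)\equiv F_2(\vv_p)\equiv0\pmod p .\]
Then there is a finite set $\mathcal{C}\subset\Z^3\setminus\{0\}$ such that
\[ \#\{p\in S\mid p\le X,\ \vc\cdot\vv_p\neq0\mbox{ for all }\vc\in\mathcal{C}\}=O(X^{3/4}).\]
In particular, if $\{p\in S\mid\vc\cdot\vv_p=0\}$ has density zero for every non-zero $\vc\in\Z^3$, then $S$ has density zero.
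\end{proposition}
\begin{proof}
Choose a number field $K$ and a finite set $\Theta\subset\mathcal{O}_K^3$ of representatives for the common zeros.
For $\vth\in\Theta$, let $J_{\vth}$ be the ideal generated by the forms $\theta_ix_j-\theta_jx_i$.
By the Nullstellensatz, a power of $\prod_{\vth}J_{\vth}$ lies in the ideal $(F_1,F_2)$ of $K[x_0,x_1,x_2]$.
Let $p\in S$ be large and let $\mathfrak p$ be a prime of $K$ above $p$.
Reducing this inclusion modulo $\mathfrak p$, we find $\vth\in\Theta$ such that $\vv_p$ and $\vth$ are proportional modulo $\mathfrak p$.
Both vectors are non-zero modulo $\mathfrak p$.
So for every $\vc\in\Z^3$ we have
\begin{equation}\label{eq:transfer}
p\mid\vc\cdot\vv_p\quad\Longleftrightarrow\quad\vc\cdot\vth\in\mathfrak p .
\end{equation}

For each $\vth\in\Theta$ whose coordinates are linearly dependent over $\Q$, choose a non-zero $\vc\in\Z^3$ with $\vc\cdot\vth=0$.
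Let $\mathcal{C}$ be the set of these vectors.
If $p$ is attached to such a $\vth$, then $p$ divides $\vc\cdot\vv_p=O(\sqrt p)$, and so $\vc\cdot\vv_p=0$ for large $p$.

It remains to count the primes $\sqrt X<p\le X$ attached to a fixed $\vth$ with linearly independent coordinates.
Put $H=\lceil3X^{1/4}\rceil$.
As $\vc$ runs over $\{0,\ldots,H\}^3$, the integer $\vc\cdot\vv_p$ takes at most $6H\sqrt X+1<(H+1)^3$ values.
Hence there is a non-zero $\vc\in\Z^3$ with $|\vc|\le H$ and $\vc\cdot\vv_p=0$.
By \eqref{eq:transfer}, $p$ divides $N_{K/\Q}(\vc\cdot\vth)$.
This is a non-zero integer of size $O(H^{[K:\Q]})$, so it has $O(1)$ prime factors greater than $\sqrt X$.
There are $O(H^3)=O(X^{3/4})$ choices of $\vc$, which gives the bound.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve without CM.\\
i) If $E'$ has CM, then $\alpha(E')/\alpha(E)$ is transcendental.\\
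ii) If $E_1,E_2$ have no CM and $E,E_1,E_2$ are pairwise non-isogenous, then at least one of $\alpha(E_1)/\alpha(E)$ and $\alpha(E_2)/\alpha(E)$ is transcendental.

Consequently, $\alpha(E')/\alpha(E)$ is transcendental for all $E'$ outside the isogeny class of $E$ and at most one further isogeny class.
\end{theorem}
\begin{proof}
i) Suppose that $F(\alpha(E),\alpha(E'))=0$ for a non-zero binary form $F$.
Let $\Q(\sqrt{-D})$ be the CM field of $E'$, with $D$ squarefree, and let $S$ be the set of large primes that split in it.
For $p\in S$, the Frobenius endomorphism of $E'$ is an integer of this field.
So there is $y_p\in\Z$ with
\[ 4p=a_p(E')^2+Dy_p^2 .\]
Put $\vv_p=(a_p(E),a_p(E'),y_p)$.
By Hasse's bound, $|\vv_p|\le2\sqrt p$.
The forms $F(x_0,x_1)$ and $x_1^2+Dx_2^2$ vanish at $\vv_p$ modulo $p$, and they have finitely many common zeros.

Let $\vc=(c_0,c_1,c_2)\neq0$.
If $\vc\cdot\vv_p=0$, then
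\[ D\big(c_0a_p(E)+c_1a_p(E')\big)^2=c_2^2\big(4p-a_p(E')^2\big).\]
When $c_0\ne0$, these primes have density zero by Lemma \ref{lem:exact} i).
When $c_0=0$ and $c_2\neq0$, the integer $(Dc_1^2+c_2^2)p$ is a square.
When $c_0=c_2=0$, we have $a_p(E')=0$, and $Dp$ is a square.
Each of the last two cases occurs for finitely many $p$.
Proposition \ref{prop:criterion} now says that $S$ has density zero, whereas its density is $1/2$.

ii) Suppose that $F_i(\alpha(E),\alpha(E_i))=0$ for non-zero binary forms $F_1,F_2$.
Let $S$ be the set of large primes with $a_p(E)\neq0$.
It has density one by Lemma \ref{lem:exact} i).
For $p\in S$, the integer $a_p(E)$ is prime to $p$.
After dividing $F_i$ by a power of its first variable, we may therefore assume that $F_i(0,1)\ne0$ and that $p\mid F_i(a_p(E),a_p(E_i))$ for $p\in S$.
The forms $F_1(x_0,x_1)$ and $F_2(x_0,x_2)$ then have finitely many common zeros.

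Put $\vv_p=(a_p(E),a_p(E_1),a_p(E_2))$.
For $\vc\neq0$, the primes with $\vc\cdot\vv_p=0$ have density zero.
Indeed, Lemma \ref{lem:exact} i) applies with the role of $E$ played by a curve whose coefficient in $\vc$ is non-zero.
This contradicts Proposition \ref{prop:criterion}.
\end{proof}

\begin{remark}
With two integers in place of three, the proof of Proposition \ref{prop:criterion} would need about $X$ vectors $\vc$, which is more than the number of primes.
This is the reason for the possible exception.
The situation resembles the gap between the six exponentials theorem and the four exponentials conjecture.
\end{remark}

\section{Relations of degree at most three}

\subsection{Statement}

In this section there is no exceptional curve, and relations need not be homogeneous.

\begin{theorem}\label{thm:cubic}
Let $E_1,E_2$ be non-isogenous elliptic curves without CM.
Let $F\in\Z[x,y]$ be a non-zero polynomial whose irreducible factors over $\Q$ have degree at most three.
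Then the primes $p$ not dividing $F(a_p(E_1),a_p(E_2))$ have positive lower density.
In particular, $F(\alpha(E_1),\alpha(E_2))\neq0$.
\end{theorem}

We call $P\in\Z[x,y]$ a \emph{proper cubic} if it is primitive, irreducible, of degree three, and not a polynomial in one linear form $ux+vy$ with $u,v\in\Z$.
The theorem rests on the following estimate, which is proved in Section 4.3.

\begin{proposition}\label{prop:sieve}
For a proper cubic $P$ there is a constant $C_P$ with the following property.
Let $M$ be squarefree and let $\vt\in\Z^2$ satisfy $\gcd(P(\vt),M)=1$.
If $X$ is large in terms of $P$ and $M$, then the number of pairs $(\va,p)$ with $\va\in\Z^2$ and
\begin{gather*}
|\va|\le3\sqrt X,\quad X<p\le2X,\quad P(\va)\ne0,\quad p\mid P(\va),\\
\va\equiv\vt\pmod M,\quad p\equiv1\pmod M
\end{gather*}
is at most $C_PX/(M^2\varphi(M)\log X)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
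Put $\va_p=(a_p(E_1),a_p(E_2))$ and consider the primes $X<p\le2X$.
By Lemma \ref{lem:exact} ii), we may disregard those with $F(\va_p)=0$.

Let $P$ be a primitive irreducible factor of $F$ of positive degree.
If $\deg P\le2$ and $p\mid P(\va_p)$, then $P(\va_p)=bp$ with $b=O(1)$.
These primes have density zero by Lemma \ref{lem:exact} ii).
If $P$ is a cubic polynomial in $ux+vy$, then $P(\va_p)$ takes $O(\sqrt X)$ non-zero values, each with at most one prime factor greater than $X$.
So only the proper cubic factors of $F$ matter.
Let $C$ be the sum of their constants $C_P$.

For odd $\ell$, there are $(\ell-3)/2$ elements $t=u+u^{-1}$ with $u\in\F_\ell^\times\setminus\{\pm1\}$, and for each of them $t^2-4$ is a non-zero square.
If $\ell$ is large, we can choose $t_1,t_2$ among them with $F(t_1,t_2)\neq0$ in $\F_\ell$.
Let $M$ be a product of distinct large primes, and combine these choices into a class $\vt$ modulo $M$.
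By Proposition \ref{prop:serre}, \eqref{eq:matrices} and the Chebotarev density theorem, the primes with $\va_p\equiv\vt$ and $p\equiv1\pmod M$ have density
\[ \prod_{\ell\mid M}\frac{(\ell^2+\ell)^2}{(\ell-1)\ell^2(\ell^2-1)^2}=\frac1{\varphi(M)^3}.\]
By Proposition \ref{prop:sieve}, the number of primes $X<p\le2X$ with $p\nmid F(\va_p)$ is at least
\[ \frac{1}{\varphi(M)^3}\left(1-C\,\frac{\varphi(M)^2}{M^2}+o(1)\right)\frac{X}{\log X}.\]
Since $\sum1/\ell$ diverges, we can fix $M$ with $C\varphi(M)^2<M^2$.
The result follows.
\end{proof}

\subsection{Local estimates}

Fix a proper cubic $P$.
Let $\varrho(n)$ be the number of zeros of $P$ in $(\Z/n\Z)^2$, and put $g(n)=\varrho(n)/n^2$.
These functions are multiplicative, and $g(\ell)\le3/\ell$.

\begin{lemma}\label{lem:local}
i) For $B,T\ge1$, the number of $\va\in\Z^2$ with $|\va|\le2B$ and $|P(\va)|\le T$ is $O(BT^{1/3})$.\\
ii) The sum of $g(s)s^{1/10}$ over all squarefull $s$ converges.\\
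iii) We have $\sum_{\ell\le z}g(\ell)=\log\log z+O(1)$.\\
iv) There is an integral binary form $R$ with no zero in $\Z^2\setminus\{0\}$ such that, for all $\ell$ and all $\vh\in\Z^2$,
\[ \sum_{\va\in\F_\ell^2,\ P(\va)=0}e\left(\frac{\vh\cdot\va}{\ell}\right)\ll\ell^{1/2}\gcd(\ell,R(\vh))^{1/2}.\]
\end{lemma}
\begin{proof}
After a unimodular change of variables, we may assume that the coefficient $c$ of $x^3$ is non-zero.
For fixed $y$ we then have $P=c(x-\xi_1)(x-\xi_2)(x-\xi_3)$.
The inequality $|P|\le T$ forces $|x-\xi_j|\ll T^{1/3}$ for some $j$, which proves i).

The same argument over $\overline{\Q}_\ell$ gives $g(\ell^k)\ll\ell^{-k/3}$, uniformly in $\ell$ and $k$.
The curve $P=0$ has $O(1)$ singular points over $\F_\ell$, and each of its $O(\ell)$ smooth points has $\ell$ lifts modulo $\ell^2$.
So $g(\ell^k)\le g(\ell^2)\ll\ell^{-2}$ for $k\ge2$.
Hence $\sum_{k\ge2}g(\ell^k)\ell^{k/10}\ll\ell^{-7/5}$, which proves ii).

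For iii) and iv) we may assume that $\ell$ is large.
The bound in iv) is trivial if $\ell\mid R(\vh)$.
Suppose first that $P$ is absolutely irreducible.
Weil's theorem gives $\varrho(\ell)=\ell+O(\ell^{1/2})$, and iii) follows.
If $\vh\not\equiv0\pmod\ell$, the function $\vh\cdot\va$ on the curve is non-constant and has degree at most three.
The exponential sum is then $O(\ell^{1/2})$ by the Weil--Bombieri bound \cite[Theorem 6]{Bo}.
So we may take $R(\vh)=h_1^2+h_2^2$.

Otherwise, $P=0$ is a union of three conjugate lines, one of which is defined over a cubic field $k$.
Since $P$ is proper, their directions are irrational, and hence distinct.
Let $\nu(\ell)$ be the number of primes of degree one of $k$ above $\ell$.
Up to $O(1)$ points, the zero set of $P$ in $\F_\ell^2$ is a disjoint union of $\nu(\ell)$ lines.
So $\varrho(\ell)=\nu(\ell)\ell+O(1)$, and iii) follows from the prime ideal theorem.
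Let $P_3$ be the cubic part of $P$ and put $R(\vh)=P_3(h_2,-h_1)$.
If $\ell\nmid R(\vh)$, the sum over each line vanishes, and the whole sum is $O(1)$.
\end{proof}

\subsection{Sieve estimate}

We recall two standard results.

The first is the upper bound sieve \cite[Theorem 4.1]{HR}.
Let $\mathcal{P}$ be a set of primes $7\le\ell<z$, and let $g$ be multiplicative with $0\le g(\ell)\le3/\ell$.
Suppose that a finite sequence of integers has $Ag(d)+r_d$ terms divisible by $d$, for every squarefree $d$ composed of primes in $\mathcal{P}$.
Then the number of terms with no prime factor in $\mathcal{P}$ is
\begin{equation}\label{eq:selberg}
\ll A\prod_{\ell\in\mathcal{P}}(1-g(\ell))+\sum_{d<z^2}3^{\omega(d)}|r_d|,
\end{equation}
with an absolute implied constant.

The second is a special case of Shiu's theorem \cite[Theorem 1]{Shiu}.
Let $f\ge0$ be multiplicative, supported on squarefree integers and bounded on primes.
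For $U\ge2$, $\gcd(c,M)=1$ and $M\le U^{1/2}$, we have
\begin{equation}\label{eq:shiu}
\sum_{\substack{U<r\le2U\\ r\equiv c\ (M)}}f(r)\ll\frac{U}{\varphi(M)\log U}\exp\Bigg(\sum_{\ell\le2U,\ \ell\nmid M}\frac{f(\ell)}{\ell}\Bigg),
\end{equation}
where the implied constant does not depend on $M$ or $c$.

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
We use the classical device of switching to the complementary divisor.
All implied constants are independent of $M$, provided that $X$ is large in terms of $M$.
Put
\[ B=3\sqrt X,\quad\lambda=\log X,\quad H=\lfloor B/\lambda^6\rfloor,\quad z=X^{1/20}.\]
For a pair $(\va,p)$ to be counted, write $P(\va)=bp$.
Then $0<|b|\ll B$ and $b\equiv P(\vt)\pmod M$, so $b$ is prime to $M$.
Since $|P(\va)|<X^2$, the point $\va$ determines $p$.
Write $|b|=sr$, where $s$ is squarefull, $r$ is squarefree and $\gcd(s,r)=1$.

We first discard two small sets.
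By Lemma \ref{lem:local} i), the number of $\va$ with $|b|\le H$ is $\ll B(XH)^{1/3}\ll X/\lambda^2$.
For a given $b$, there are $O(B^2g(|b|))$ points $|\va|\le B$ with $b\mid P(\va)$.
So by Lemma \ref{lem:local} ii) and iii), the number of $\va$ with $s>\lambda^{30}$ is
\[ \ll B^2\sum_{s>\lambda^{30}}g(s)\prod_{\ell\le X}(1+g(\ell))\ll X/\lambda^2 .\]
Both contributions are negligible.

We now assume that $s\le\lambda^{30}$ and $Y<|b|\le2Y$, where $Y=2^jH\ll B$ with $j\ge0$.
Then $|P(\va)|\le4XY$.
Partition $\Z^2$ into squares with $H^2$ points each.
On a square that meets the box $|\va|\le B$, the polynomial $P$ varies by $O(XH)=O(XY)$.
By Lemma \ref{lem:local} i), the number of squares that we need for this $Y$ is
\begin{equation}\label{eq:squares}
\ll B(XY)^{1/3}/H^2\ll\lambda^{12}.
\end{equation}

Fix such a square $Q$ and an integer $b$.
We apply \eqref{eq:selberg} to the sequence of integers $P(\va)/b$, where $\va\in Q$, $\va\equiv\vt\pmod M$ and $b\mid P(\va)$.
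We take for $\mathcal{P}$ the primes $7\le\ell<z$ not dividing $bM$.
A term is divisible by $d$ if and only if $\va$ lies in the set $\Omega$ of classes modulo $q=M|b|d$ defined by $\va\equiv\vt\pmod M$ and $bd\mid P(\va)$.
The number of such $\va\in Q$ is
\[ \frac1{q^2}\sum_{\vh\bmod q}\ \sum_{\va\in Q}e\left(-\frac{\vh\cdot\va}{q}\right)\sum_{\va'\in\Omega}e\left(\frac{\vh\cdot\va'}{q}\right).\]
The term $\vh=0$ equals $Ag(d)$, where $A=H^2g(|b|)/M^2$.

Let $0<|\vh|\le q/2$.
Since $q>H$, the sum over $Q$ is at most $q^2/((1+|h_1|)(1+|h_2|))$ in absolute value.
The sum over $\Omega$ factors by the Chinese remainder theorem, and in each factor $\vh$ is multiplied by a unit.
The factor for $M$ has absolute value one, and the factor for $s$ is at most $s^2\le\lambda^{60}$.
We apply Lemma \ref{lem:local} iv) to the primes dividing $rd$.
For every $\varepsilon>0$, this gives
\[ r_d\ll X^{\varepsilon}\sum_{0<|\vh|\le X}\frac{(rd)^{1/2}\gcd(rd,R(\vh))^{1/2}}{(1+|h_1|)(1+|h_2|)}.\]
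Each integer $n=rd\ll Bz^2$ comes from $O(X^\varepsilon)$ pairs $(b,d)$.
Moreover $R(\vh)\neq0$, so $\sum_{n\le N}\gcd(n,R(\vh))\ll NX^\varepsilon$.
The remainder terms in \eqref{eq:selberg}, summed over all $b$, $Q$ and $Y$, are therefore
\[ \ll X^{5\varepsilon}(Bz^2)^{3/2}\ll X^{9/10+5\varepsilon}.\]
This is negligible for $\varepsilon=1/100$.

It remains to sum the main terms.
Put $w(n)=\exp\big(\sum_{\ell\mid n}g(\ell)\big)$.
By Lemma \ref{lem:local} iii), the main term for $Q$ and $b$ is
\[ \ll\frac{H^2w(M)}{M^2\lambda}\,g(s)w(s)\,g(r)w(r).\]
Let $f(r)=rg(r)w(r)$ for squarefree $r$, and $f(r)=0$ otherwise.
This function is multiplicative and bounded on primes, and $f(\ell)/\ell=g(\ell)+O(\ell^{-2})$.
For fixed $s$, the integer $r$ lies in $(Y/s,2Y/s]$ and in one of two reduced classes modulo $M$, according to the sign of $b$.
By \eqref{eq:shiu} and Lemma \ref{lem:local} iii), we get
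\[ \sum_rg(r)w(r)\ll\frac1{\varphi(M)w(M)}.\]
The sum of $g(s)w(s)$ is bounded by Lemma \ref{lem:local} ii), because $w(s)\ll s^{1/10}$.
Each square thus contributes $O(H^2/(M^2\varphi(M)\lambda))$.
By \eqref{eq:squares}, the total is
\[ \ll\sum_{Y}\frac{B(XY)^{1/3}}{M^2\varphi(M)\lambda}\ll\frac{X}{M^2\varphi(M)\log X},\]
as required.
\end{proof}

\begin{remark}
In degree four, the complementary divisor $b$ has size $X$, and the remainder terms above are too large.
\end{remark}

\section{The exceptional class}

\subsection{Setup}

Let $E_1,E_2$ be non-isogenous elliptic curves without CM, and put $L_\ell=\Q(E_1[\ell],E_2[\ell])$.
For large $\ell$, this field has Galois group $G_\ell$, of order at most $\ell^7$.
It is ramified only at $\ell$ and at the primes of bad reduction.
Assume the Riemann hypothesis for its Dedekind zeta function.
For a union $\mathcal{K}$ of conjugacy classes of $G_\ell$, the effective Chebotarev theorem of Lagarias and Odlyzko, in the form of \cite[Th\'eor\`eme 4 and Proposition 6]{Se81}, gives
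\begin{equation}\label{eq:chebotarev}
\#\{X<p\le2X\mid{\rm Frob}_p\in\mathcal{K}\}=\frac{\#\mathcal{K}}{\#G_\ell}\int_X^{2X}\frac{dt}{\log t}+O\big(\ell^7X^{1/2}\log(\ell X)\big).
\end{equation}

\subsection{Transcendence for all pairs}

The proof below uses the fact that a binary form depends, up to a scalar, only on the direction of a vector.
Pairs of traces with a large common divisor have few possible directions.

\begin{theorem}\label{thm:grh}
Let $E_1,E_2$ be non-isogenous elliptic curves without CM.
If the Riemann hypothesis holds for the Dedekind zeta functions of the fields $L_\ell$, then $\alpha(E_2)/\alpha(E_1)$ is transcendental.
\end{theorem}
\begin{proof}
Put $\va_p=(a_p(E_1),a_p(E_2))$.
Suppose that $p\mid F(\va_p)$ for all large $p$, where $F$ is a non-zero binary form.

By \eqref{eq:matrices}, $F$ vanishes at the traces of a proportion $O(1/\ell)$ of $G_\ell$.
Applying \eqref{eq:chebotarev} with a prime $\ell\asymp X^{1/20}$, we see that $F(\va_p)=0$ for only $O(X^{19/20})$ primes $X<p\le2X$.

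Put $L=(\log X)^3$.
Let $S$ be the set of primes $X<p\le2X$ such that $F(\va_p)\neq0$ and $\va_p\equiv0\pmod\ell$ for some prime $L<\ell\le2L$.
By \eqref{eq:matrices}, both traces vanish on a proportion at least $(\ell+1)^{-2}$ of $G_\ell$.
So by \eqref{eq:chebotarev}, each such $\ell$ gives $\gg X/(L^2\log X)$ primes of $S$.
There are $\gg L/\log L$ choices of $\ell$.
Since $\va_p\neq0$, each $p\in S$ arises from $O(\log X/\log L)$ of them.
Hence
\[ \#S\gg\frac{X}{L(\log X)^2}=\frac{X}{(\log X)^5}.\]

On the other hand, each $p\in S$ divides the non-zero integer $F(\va_p/\ell)$.
The vector $\va_p/\ell$ has norm at most $3\sqrt X/L$, so it takes $O(X/L^2)$ values.
Each non-zero value of $F$ at such a vector has $O(1)$ prime factors greater than $X$.
Hence $\#S\ll X/(\log X)^6$, which is a contradiction for large $X$.
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:grh} show that, under the generalized Riemann hypothesis, the element \eqref{eq:quotient} for a curve $E$ without CM is transcendental if and only if $E'$ is not isogenous to $E$.
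Without this hypothesis, Theorem \ref{thm:cubic} shows that any binary form vanishing at $(\alpha(E),\alpha(E'))$, for $E'$ in the exceptional class, has an irreducible factor of degree at least four.
\end{remark}

\end{document}
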